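# Pseudodeterministic Minimum Cut by One Binary Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwala and Varma (ITCS 2026) showed that every randomized global minimum cut algorithm can be made pseudodeterministic at the cost of an $O(\log n\log\log n)$ factor. We give a short proof of this theorem. It consists of one lemma and an ordinary binary search, and the cut it finds is the lexicographically first minimum cut. The streaming, cut query and PRAM versions of the theorem follow from the same lemma.

**Keywords:** minimum cut, pseudodeterministic algorithms.

## 1 Introduction

A randomized algorithm for a search problem may give a different correct answer each time it is run. Gat and Goldwasser [5] proposed to study algorithms that use randomness but avoid this behaviour. An algorithm is *pseudodeterministic* if every input has one fixed solution that the algorithm returns with probability at least $2/3$. The basic question is how much this extra guarantee costs.

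### 1.1 Pseudodeterministic Global Minimum Cut Algorithm

In the global minimum cut problem, we are given a weighted undirected graph with $n$ vertices and $m$ edges. We must split the vertices into two nonempty parts so that the edges between the parts have least total weight. Karger [9] solved this in randomized time $O(m\log^3 n)$, and Gawrychowski, Mozes and Weimann [6] improved the bound to $O(m\log^2 n)$. Agarwala and Varma [1] proved that any such algorithm can be made pseudodeterministic without looking inside it.

**Theorem 1.** *Suppose that a randomized algorithm $\mathcal A$ runs in time $t(n,m)$ on simple graphs with positive integer weights and finds a global minimum cut with probability at least $2/3$. Then there is an algorithm for the same inputs that runs in time $O(t(n,m+n)\log n\log\log n)$ and, with probability at least $2/3$, returns one fixed global minimum cut.*

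This note gives a simpler proof of Theorem 1. As in [1], $\mathcal A$ is used only as a black box, and edge weights grow by only $O(\log n)$ bits.

The closest later work is by Kenneth-Mordoch [10]. He obtains a pseudodeterministic $O(m\log^2 n)$ time algorithm by building a tie-breaking rule into the data structures of [6], and also gives streaming and cut query algorithms for unweighted graphs. These results modify particular algorithms and do not give a reduction for arbitrary $\mathcal A$. Deterministic sequential algorithms with near-linear running time are also known [8], and a linear-time one has recently been announced [7]. They are much more involved, and we do not use them.

### 1.2 Streaming, Cut Query, and Parallel Models

A black-box reduction can be carried to other models of computation. We recover all three such results of [1], for weighted graphs. Throughout, $\tilde O$ suppresses factors polylogarithmic in $n$.

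1. **Streaming.** The algorithm makes passes over a sequence of insertions and deletions of weighted edges.

   **Theorem 2.** *A global minimum cut can be found pseudodeterministically in $O(\log^2 n)$ passes and $\tilde O(n)$ space.*

2. **Cut Query.** The algorithm sees the graph only by asking for the weights of cuts.

   **Theorem 3.** *A global minimum cut can be found pseudodeterministically with $\tilde O(n)$ cut queries.*

3. **Parallel.** The algorithm runs on a CREW PRAM.

   **Theorem 4.** *A global minimum cut can be found pseudodeterministically with $\tilde O(m)$ work and $\tilde O(1)$ depth.*

### 1.3 Our Techniques

We take three ideas from [1]: scale up the weights, break ties with light edges to a source vertex, and run a binary search over a vertex threshold $x$. What we change is the question that the search asks.

Describe each cut by its side that does not contain the source. The search in [1] looks for a side that *contains* a vertex numbered at least $x$. Added edges can only penalize a side for containing a vertex; they cannot reward it. So that proof first restricts attention to the smallest minimum sides and shows that they are disjoint and of equal size. It then penalizes the vertices below $x$. Steering the search takes a three-case analysis and a separate algorithm that tests whether a minimum cut is unique.

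We ask instead whether some minimum side *avoids* every vertex above $x$. This can be enforced directly by a penalty, and the answer can be read from whichever minimum cut $\mathcal A$ returns. At the first threshold where the answer is yes, all minimum sides that qualify contain the threshold vertex. One use of submodularity then leaves a single cut. The disjointness lemma, the case analysis and the uniqueness test are no longer needed.

The submodularity step is the classical uncrossing argument, which also appears in [1] and [10]. The rule in [10] selects the first vertex that some minimum side contains, so it too is a condition of the "contains" type.

### 1.4 Organization

Section 2 fixes notation. Section 3 gives the reduction and its analysis. Section 4 accounts for its cost in each model and proves Theorems 1–4. Appendix A, which is not needed for these theorems, removes the $\log\log n$ factor from Theorem 1.

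## 2 Preliminaries

Write $[x]=\{1,\dots,x\}$. Let $G$ be a simple graph on the vertex set $[n]$, where $n\ge2$, with positive integer edge weights. Vertex $n$ serves as the source.

A *side* is a nonempty set $T\subseteq[n-1]$. Every cut has exactly one part that is a side, and we regard $\mathcal A$ as returning that part. Let $d(T)$ be the total weight of the edges with exactly one endpoint in $T$. Let $\lambda$ be the least value of $d$ on a side. A side $T$ with $d(T)=\lambda$ is a *minimum side*.

**Fact 5 (Submodularity).** *For all vertex sets $T$ and $U$, we have $d(T\cap U)+d(T\cup U)\le d(T)+d(U)$.*

Indeed, the right-hand side exceeds the left by twice the weight of the edges between $T\setminus U$ and $U\setminus T$.

**Definition 6 (First minimum side).** Let $T^*$ be the minimum side $T$ for which $\sum_{v\in T}2^v$ is least, and let $k=\max T^*$.

Distinct sets have distinct sums, so $T^*$ is determined by $G$. Two properties are immediate: every minimum side $T$ has $\max T\ge k$, and no proper subset of $T^*$ is a minimum side. The algorithm never computes these sums.

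We use the usual conventions on cost. The bound $t(n,m)$ covers graphs with $n$ vertices and at most $m$ edges, and it includes reading the input. A weight fits in $O(1)$ machine words, and in $\tilde O(1)$ bits in the streaming model. Bounds stated in terms of $m$ alone assume $m\ge n-1$.

## 3 Pseudodeterministic Global Minimum Cut

Let $q=\lceil\log_2 n\rceil+1$. This section proves the following form of the reduction.

**Theorem 7.** *Suppose that $\mathcal A$ finds a global minimum cut with probability at least $\rho$ on every simple graph with positive integer weights. Then Algorithm 1 makes at most $q$ calls to $\mathcal A$ and returns $T^*$ with probability at least $1-(1-\rho)q$.*

Every call is made on one of the following graphs.

**Definition 8 ($G_x$).** For $x\in[n-1]$, define the *penalty* of a vertex $v\in[n-1]$ by
$$
p_x(v)=\begin{cases}1 & \text{if } v\le x,\\ n & \text{if } v>x.\end{cases}
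$$
To obtain $G_x$ from $G$, multiply every weight by $n^2$. Then, for each $v\in[n-1]$, add $p_x(v)$ to the weight of the edge $\{v,n\}$, creating that edge if it is absent.

The graph $G_x$ is simple, has positive integer weights, and has fewer than $m+n$ edges. The edge $\{v,n\}$ leaves a side $T$ exactly when $v\in T$. Hence, writing $p_x(T)=\sum_{v\in T}p_x(v)$, the weight of the cut $T$ in $G_x$ is
$$
n^2\,d(T)+p_x(T). \tag{1}
$$

**Lemma 9.** *Let $T$ be any minimum side of $G_x$. Then:*

1. *$T\subseteq[x]$ if and only if $k\le x$.*
2. *If $x=k$, then $T=T^*$.*

*Proof.* The function $d$ is integer-valued, and $p_x$ lies between $0$ and $n(n-1)<n^2$ on every side. So by (1), $T$ is a minimum side of $G$, and it has the least penalty among the minimum sides of $G$. In particular, $\max T\ge k$.

*Part 1.* If $k>x$, then $\max T>x$. If $k\le x$, then $p_x(T)\le p_x(T^*)=|T^*|<n$, so $T$ has no vertex above $x$.

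*Part 2.* Let $x=k$. By Part 1, $\max T=k$. Thus $I=T\cap T^*$ contains $k$ and is a side. The set $T\cup T^*$ is also a side, so Fact 5 gives
$$
d(I)\le 2\lambda-d(T\cup T^*)\le\lambda .
$$
Hence $I$ is a minimum side of $G$. It is not a proper subset of $T^*$, by the choice of $T^*$. It is not a proper subset of $T$, since it would then have a smaller penalty than $T$. Therefore $T=I=T^*$. ∎

Part 1 lets us find $k$ by binary search, and Part 2 then gives $T^*$.

> **Algorithm 1. Pseudodeterministic global minimum cut**
>
> 1. Set $\ell\leftarrow1$ and $u\leftarrow n-1$.
> 2. While $\ell<u$:
>    - Set $x\leftarrow\lfloor(\ell+u)/2\rfloor$ and $T\leftarrow\mathcal A(G_x)$.
>    - If $T\subseteq[x]$, set $u\leftarrow x$. Otherwise set $\ell\leftarrow x+1$.
> 3. Return $\mathcal A(G_\ell)$.

*Proof of Theorem 7.* Whatever $\mathcal A$ returns, the loop runs at most $\lceil\log_2 n\rceil$ times, so there are at most $q$ calls. Each call uses fresh randomness and fails with probability at most $1-\rho$. By a union bound, all calls succeed with probability at least $1-(1-\rho)q$.

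In that event, Part 1 of Lemma 9 shows that the loop maintains $\ell\le k\le u$, so it ends with $\ell=k$. By Part 2, the last call returns $T^*$. ∎

**Remark 10.** The reduction of [1] for minimum $s$-$t$ cuts can be read off in the same way. Number the vertices so that $s=n$. By (1), the minimum $s$-$t$ cuts of $G_{n-1}$ are those minimum $s$-$t$ cuts of $G$ whose side has the fewest vertices. Any two of these sides share $t$, so the uncrossing in Part 2 shows that they are equal. One call to a minimum $s$-$t$ cut algorithm therefore suffices.

## 4 Streaming, Cut Query, and Parallel Models

In every model we start from an algorithm $\mathcal A$ that succeeds with probability at least $2/3$, and we amplify by majority vote. Replace each call in Algorithm 1 by
$$
r=\lceil18\ln(3q)\rceil=O(\log\log n)
$$
independent runs. In Step 2, follow the majority outcome of the test $T\subseteq[x]$. In Step 3, return the vertices that lie in more than half of the $r$ outputs.

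By Lemma 9, all successful runs give the same correct test outcome, and for $x=k$ they all return $T^*$. By Hoeffding's inequality, the successful runs fail to form a strict majority with probability at most $e^{-r/18}\le1/(3q)$. The proof of Theorem 7 now shows that the output is $T^*$ with probability at least $2/3$.

It remains to bound the cost of $q$ rounds of $r$ runs each.

### 4.1 Sequential

Building $G_x$ takes $O(m+n)$ time, and inspecting an output takes $O(n)$ time. Both are $O(t(n,m+n))$, since $\mathcal A$ reads $G_x$. The total time is
$$
O\bigl(qr\cdot t(n,m+n)\bigr)=O\bigl(t(n,m+n)\log n\log\log n\bigr).
$$
This proves Theorem 1.

### 4.2 Parallel

Anderson and Blelloch [2] find a minimum cut of a weighted graph, with high probability, in $O(m\log^2 n)$ work and $O(\log^3 n)$ depth. Take this algorithm as $\mathcal A$.

To build $G_x$, rescale all edges in parallel, and let each edge $\{v,n\}$ record its weight in cell $v$ of a table. The writes are exclusive because $G$ is simple. Then produce the $n-1$ edges at the source from the table. Assembling the edge list, testing $T\subseteq[x]$ and counting votes are prefix-sum computations. Each round thus takes $\tilde O(m)$ work and $\tilde O(1)$ depth, and there are at most $q$ rounds. This proves Theorem 4.

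### 4.3 Streaming

Mukhopadhyay and Nanongkai [11] give a randomized streaming algorithm for weighted minimum cut that uses $O(\log n)$ passes and $\tilde O(n)$ space. Take this algorithm as $\mathcal A$.

One pass over $G$ simulates one pass over $G_x$. Updates to edges not incident to $n$ are forwarded, with weights multiplied by $n^2$. Updates to edges $\{v,n\}$ are applied to a table with $n-1$ entries. At the end of the pass, we insert the $n-1$ edges at the source with their weights in $G_x$.

The $r$ runs of a round share their passes. In total we use $q\cdot O(\log n)=O(\log^2 n)$ passes and $r\cdot\tilde O(n)=\tilde O(n)$ space. This proves Theorem 2.

### 4.4 Cut Query

The same paper [11] gives a randomized algorithm for weighted minimum cut that makes $\tilde O(n)$ cut queries. Since $p_x$ is known, (1) answers a cut query to $G_x$ with one cut query to $G$. The total is $qr\cdot\tilde O(n)=\tilde O(n)$ queries. This proves Theorem 3.

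## Appendix A: Removing the $\log\log n$ Factor

Lemma 9 turns each call into a noisy comparison with $k$, so the noisy binary search of Feige, Raghavan, Peleg and Upfal [3] applies. We include a version of their argument for completeness.

**Proposition 11.** *Theorem 1 holds with running time $O(t(n,m+n)\log n)$.*

*Proof.* By Lemma 9 and Hoeffding's inequality [4], a majority of $O(1)$ runs decides whether $k\le x$ with error probability at most $1/100$. Call this a *test*.

Consider the tree of intervals $[\ell,u]$ that Algorithm 1 can visit, and extend each leaf by an infinite path of copies of itself. Let $h=\lceil\log_2 n\rceil$. Every node of depth at least $h$ is a singleton and has one child. The nodes containing $k$ form a path from the root. Let $z$ be the node of depth $2h$ on this path.

Start at the root and take $2h$ steps. In each step, use at most two tests to check whether the current interval contains $k$. If they say no, move to the parent, or stay if at the root. If they say yes, move to a child, using one more test to choose when there are two.

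A step with no wrong test reduces the distance to $z$ by one. Any other step increases it by at most one. If $b$ steps contain a wrong test, the final distance to $z$ is therefore at most $2b$. Since $\mathbb E[b]\le0.06h$, Markov's inequality gives $b\le h/2$ with probability at least $0.88$.

In that event the walk ends within distance $h$ of $z$, and hence at a copy of $\{k\}$. A majority of $O(1)$ runs on $G_k$ then returns $T^*$ with probability at least $0.99$. The success probability exceeds $2/3$, and $\mathcal A$ is run $O(\log n)$ times. ∎
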